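\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmn}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Submanifolds with critical mean curvature]{Topology of Submanifolds with Critically Integrable Mean Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study properly immersed $m$-dimensional submanifolds of $\R^n$ with mean curvature in $L^m$. We prove that the topology is finite when the density at infinity exceeds the number of ends by less than a certain constant. For surfaces this contains a theorem of J.~Zhou. The constant is $1$ for $m\le3$. For hypersurfaces with $m\ge4$ it is given by the density of a Lawson cone, and we show by examples that it is optimal in every dimension. Finite total curvature follows from a Calder\'on--Zygmund estimate under the critical Allard condition.
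\end{abstract}
\tableofcontents

\section{Introduction}

Let $f:M\to\R^n$, $n=m+k$, be a proper smooth immersion of a connected noncompact $m$-manifold without boundary, $m\ge2$. We write $H=\Delta f$ for the mean curvature, $A$ for the second fundamental form and $\mu$ for the area measure. Two basic quantities at infinity are the number of ends $e(M)$ and the lower density
$$\Theta_*(M)=\liminf_{r\to\infty}\frac{\mu(B_r)}{\omega_mr^m},$$
written $\Theta(M)$ when the limit exists. We say that $M$ has \emph{finite topology} if it is diffeomorphic to the interior of a compact manifold with boundary, and \emph{finite total curvature} if $\int_M|A|^m<\infty$. For surfaces these notions are linked by the following result.

\begin{thmn}[\textbf{Zhou}, \cite{Z}]
Let $m=2$, $\int_M|H|^2<\infty$ and $\Theta_*(M)<\infty$. If $\Theta_*(M)<e(M)+1$, then $M$ has finite topology and finite total curvature, and $\Theta(M)=e(M)$.
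\end{thmn}

Scherk's singly periodic surfaces have one end, density two and infinite genus, so the constant $1$ cannot be increased. Bi \cite{Bi} recently proved that these surfaces and the catenoid are the only connected properly embedded minimal surfaces of density two in $\R^3$, as conjectured in \cite{MW}. Bi and Zhou \cite{BZ} improved the local regularity behind Zhou's theorem from bi-H\"older to bi-Lipschitz. All of this is two-dimensional. In higher dimensions, the finiteness theorems that we know for non-minimal submanifolds assume control of the whole of $A$; see for instance \cite{BJM}. The question of this paper is:

\medskip
\emph{If only the mean curvature is controlled, by how much may the density exceed the number of ends before the topology can become infinite?}
\medskip

The answer is governed by minimal cones of one dimension less. Let $\Lambda_{m,k}$ be the infimum of the number $2$ and of all ratios $|L|/|S^{j-1}|$, where $2\le j\le m$ and $L^{j-1}\subset S^{j+k-1}$ is a closed embedded minimal submanifold other than a great sphere. Clearly $\Lambda_{1,k}=\Lambda_{2,k}=2$, and $\Lambda_{m,k}>1$ by Allard's theorem.

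\begin{thm}[\textbf{Finite Topology}]\label{main}
Assume $\Theta_*(M)<\infty$ and
\begin{equation}\label{van}
\lim_{R\to\infty}\int_{B_{2R}\setminus B_R}|H|^m\,d\mu=0 .
\end{equation}
Then $e(M)\le\Theta_*(M)$. If moreover
$$\Theta_*(M)<e(M)+\Lambda_{m-1,k}-1,$$
then the following hold.
\begin{enumerate}[1)]
\item $M$ has finite topology. Its ends are embedded and diffeomorphic to $L_i\times[0,\infty)$, where the $L_i\subset S^{n-1}$ are closed connected minimal submanifolds, and $\Theta(M)=\sum_i|L_i|/|S^{m-1}|$.
\item If $\Theta_*(M)<e(M)+\Lambda_{m,k}-1$, then each $L_i$ is a great sphere and $\Theta(M)=e(M)$.
\item $M$ has finite total curvature if and only if $\int_M|H|^m<\infty$ and $\Theta(M)=e(M)$.
\end{enumerate}
\end{thm}

For $m=2$ this gives Zhou's topological conclusion without assuming finite Willmore energy. For $m=3$ it gives finite topology under the same inequality $\Theta_*<e+1$, in every codimension. The product of a Scherk surface with a line shows that this is sharp.

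From $m=4$ on, that inequality is no longer sufficient. Let
$$\CC_{p,q}=\{(x,y)\in\R^{p+1}\times\R^{q+1}:q|x|^2=p|y|^2\}$$
be the Lawson cone. For $m\ge3$ let $\sigma_m$ be its density when $p+q=m-1$ and $|p-q|\le1$, and put $\sigma_1=\sigma_2=2$. Thus $\sigma_3=\pi/2$, $\sigma_4=8/(3\sqrt3)$, $\sigma_5=3/2$, and $\sigma_m\downarrow\sqrt2$. One has $\Lambda_{m,1}=\sigma_m$. For $m=3$ this is due to Almgren \cite{Alm} and Marques--Neves \cite{MN}. For $m\ge4$ it is the Solomon--Yau conjecture, proved in the recent preprint \cite{OAI}.

\begin{thm}[\textbf{Optimal Constants for Hypersurfaces}]\label{hyp}
Let $k=1$, $m\ge2$, $\int_M|H|^m<\infty$ and $\Theta_*(M)<\infty$.
\begin{enumerate}[1)]
\item If $\Theta_*(M)<e(M)+\sigma_{m-1}-1$, then $M$ has finite topology.
\item If $\Theta_*(M)<e(M)+\sigma_m-1$, then $M$ has finite total curvature and $\Theta(M)=e(M)$.
\item For every $m\ge2$ and every number of ends, both statements become false if $<$ is replaced by $\le$.
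\end{enumerate}
\end{thm}

In particular $\sqrt2-1$ is the best constant that works for hypersurfaces of all dimensions. The preprint \cite{OAI} is used only to evaluate $\Lambda_{m,1}$; Theorem \ref{main} and the examples do not depend on it. When both $m\ge4$ and $k\ge2$ we do not determine the optimal constant for finite topology. It lies between $\Lambda_{m-1,k}-1$ and $\sigma_{m-1}-1$.

Let us explain the ideas. When $H=0$, Theorem \ref{main} follows by familiar arguments from the theorems of Allard \cite{A} and Simon \cite{S}. For general $H$, the proof in \cite{Z} uses inversion, a monotonicity formula with an $L^2$ error, and the Gauss--Bonnet theorem. None of these is available for $m\ge3$. We show instead that the area ratio can only decrease slowly, and that it cannot drift because the relevant cones have only finitely many densities. The ends are then Reifenberg flat \cite{R}, and we straighten them by a flow. Reifenberg flatness under the critical Allard condition is known in all dimensions from the work of Menne \cite{Me}, as pointed out in \cite{BZ}.

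Gauss--Bonnet is replaced by a local $L^m$ estimate for $A$ in terms of $H$ and the tilt-excess (Theorem \ref{CZ}). Estimates of this kind were proved by Duggan \cite{D} for $H\in L^p$ with $p>m$, and by Bi and Zhou \cite{BZ} for $p=m=2$. We adapt the real variable method of Fefferman--Stein and Caffarelli--Peral \cite{CP}. The examples desingularize $\CC_{p,q}\times\R$, in different ways according to whether $\CC_{p,q}$ is unstable or area-minimizing.

Section \ref{sec2} contains the harmonic approximation and Section \ref{sec3} the $L^m$ estimate. We prove Theorem \ref{main} in Section \ref{sec4}. In Section \ref{sec5} we construct the examples and prove Theorem \ref{hyp}.

\section{Harmonic Approximation}\label{sec2}

\subsection{Preliminaries}
Below, $N$ is a smooth $m$-dimensional submanifold, possibly with boundary, properly immersed in the region under discussion. Integrals are taken over $N$ with multiplicity. We write $P$ for the orthogonal projection onto the tangent space of $N$, and $P_T$ for the projection onto an $m$-dimensional subspace $T$. Unless indicated, constants depend only on $m$ and $k$.

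Call a varifold \emph{admissible} if it is stationary and integral and its associated mod $2$ flat chain has no boundary. We use the following known facts.

\begin{enumerate}[(F1)]
\item (\cite{A}, \cite[Theorem 3.3]{W}) If the $N_i$ have locally bounded area and $\int|H_i|+|\partial N_i|\to0$ locally, then a subsequence converges to an admissible varifold. Limits of admissible varifolds are admissible.
\item (\cite{A}) There is $\eps_A>0$ such that a stationary integral varifold with area ratio at most $1+\eps_A$, in a ball centered on its support, is a smooth multiplicity one graph in a smaller ball, with estimates. In particular it is a plane if its density at infinity is at most $1+\eps_A$. Also, convergence of stationary integral varifolds to a smooth multiplicity one limit is smooth.
\item (\cite{MS}) There are $\delta_0,c>0$ such that $\mu(B_r(x))\ge cr^m$ whenever $x\in N$, $\partial N\cap B_r(x)=\emptyset$ and $\|H\|_{L^m(B_r(x))}\le\delta_0$. Hence supports converge in (F1) where $\|H_i\|_{L^m}\to0$ and there is no boundary.
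\item (\cite{S}) If closed minimal submanifolds $L_i$ of a round sphere converge smoothly to $L$, then $|L_i|=|L|$ for large $i$.
\end{enumerate}

\begin{defn}
$N$ is \emph{$\eps$-flat} in a ball $B$ if $\partial N\cap B=\emptyset$, $\|H\|_{L^m(B)}\le\eps$, and $\mu(B_s(y))\le(1+\eps)\omega_ms^m$ for all $B_s(y)\subset B$ with $y\in N$.
\end{defn}

The \emph{critical Allard condition} at $x\in N$ is
\begin{equation}\label{allard}
\partial N\cap B_r(x)=\emptyset,\qquad\mu(B_r(x))\le(1+\eps)\omega_mr^m,\qquad\|H\|_{L^m(B_r(x))}\le\eps .
\end{equation}

\begin{lemma}\label{flat}
{\rm(a)} If the $N_i$ satisfy \eqref{allard} in $B_1(0)$ with $\eps_i\to0$, then a subsequence converges in $B_1$ to a multiplicity one plane through $0$.

{\rm(b)} For every $\eps'>0$ there is $\eps>0$ such that \eqref{allard} implies that $N$ is $\eps'$-flat in $B_{r/4}(x)$.
\end{lemma}

\begin{proof}
(a) The limit is admissible, contains $0$ and has mass at most $\omega_m$. By monotonicity it is a cone of density one, hence a plane.

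(b) Let $\eps'\le\eps_A$, and suppose the claim fails for a sequence as in (a), at points $y_i\in B_{1/4}$. Let $s_i$ be the supremum of the radii $s\le1/4$ at which the area ratio at $y_i$ exceeds $1+\eps'$. By (a), $s_i\to0$. A limit of $(N_i-y_i)/s_i$ has density at infinity at most $1+\eps'$, so it is a multiplicity one plane. But it gives mass at least $(1+\eps')\omega_m$ to $\overline B_1$, a contradiction.
\end{proof}

Thus, in an $\eps$-flat ball with $\eps$ small, $N$ is embedded and $\mu(B_s(y))$ is comparable to $s^m$. Moreover the tilt-excess
$$\mathcal E(y,s)=\min_T\Big(s^{-m}\int_{B_s(y)}|P-P_T|^2\Big)^{1/2}$$
tends to zero with $\eps$, uniformly in $y$ and $s$. Since $|P-P_T|$ is bounded, the same holds with any finite exponent in place of $2$.

\subsection{The Poincar\'e Inequality}
The next lemma is in the spirit of \cite{BG} and \cite{Me}.

\begin{lemma}\label{poincare}
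If $\eps$ is small, $x\in N$ and $N$ is $\eps$-flat in $B_{100r}(x)$, then for every smooth function $u$ on $N$,
$$\inf_{a\in\R}\int_{B_r(x)}|u-a|^2\le Cr^2\int_{B_{100r}(x)}|\nabla u|^2 .$$
\end{lemma}

\begin{proof}
Fix $\kappa>0$, and let $\Omega\subset N$ be open with smooth boundary. Suppose that $\Omega$ and its complement both fill at least the fraction $\kappa$ of $N\cap B_s(y)$. We claim that $|\partial\Omega\cap B_s(y)|\ge c(\kappa)s^{m-1}$ if $\eps$ is small. Otherwise, by (F1) and Lemma \ref{flat}, a rescaled sequence of such sets converges to a stationary integral varifold contained in a multiplicity one disk, which is neither zero nor the whole disk. This contradicts the constancy theorem.

Now let $\Omega$ fill at most half of $N\cap B_r(x)$, and let $y\in\Omega\cap B_r(x)$. The fraction of $N\cap B_s(y)$ filled by $\Omega$ tends to $1$ as $s\to0$, and is bounded away from $1$ at $s=2r$. By doubling, the claim applies at some radius $s\le2r$ with a fixed $\kappa$. Vitali's lemma gives
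$$\mu(\Omega\cap B_r(x))\le Cr\,|\partial\Omega\cap B_{3r}(x)|.$$
By the coarea formula, $\int_{B_r}|u-a|\le Cr\int_{B_{3r}}|\nabla u|$ for a median $a$. Applying this on the balls $B_{2^{-j}r}(z)$ and summing, we find a constant $a'$ with $|u(z)-a'|\le Cr\mathcal M(|\nabla u|1_{B_{10r}})(z)$ on $B_r(x)$, where $\mathcal M$ is the maximal operator. The maximal theorem finishes the proof.
\end{proof}

\subsection{Harmonic Approximation}
Write $z=z^\top+z^\perp\in T\oplus T^\perp$ for the position vector. On $N$ we have $|\nabla z^\perp|^2=\frac12|P-P_T|^2$ and $\Delta z^\perp=H^\perp$.

\begin{lemma}\label{harm}
Let $\mathcal U\subset\R^n$ be open, with $T\cap\mathcal U$ simply connected. Let $N_i$ have no boundary in $\mathcal U$ and converge there to $T$ with multiplicity one. Suppose that $0<\lambda_i\to0$ and that, on compact subsets of $\mathcal U$,
$$\|H_i\|_{L^m}\to0,\qquad\|H_i\|_{L^2}=o(\lambda_i),\qquad\|P-P_T\|_{L^2}=O(\lambda_i).$$
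Then along a subsequence there is a harmonic map $u:T\cap\mathcal U\to T^\perp$ such that $v_i=z^\perp-\lambda_iu(z^\top)$ satisfies
$$\|\nabla v_i\|_{L^2}+\|\Delta v_i\|_{L^2}=o(\lambda_i)$$
on compact subsets. In particular $|Du|$ inherits the local $L^2$ bounds of $\lambda_i^{-1}|P-P_T|$.
\end{lemma}

\begin{proof}
Work in a small ball centered on $T$, where the $N_i$ are $\eps$-flat by Lemma \ref{flat}. By Lemma \ref{poincare} there are constants $a_i$ such that $u_i=(z^\perp-a_i)/\lambda_i$ and $\nabla u_i$ are bounded in $L^2$. Let $u,\xi\in L^2(T)$ be the densities of the weak limits of $u_i\mu_i$ and $\nabla u_i\,\mu_i$. For test functions $X$ and $\phi$,
$$\int(u_i\operatorname{div}_{N_i}X+\nabla u_i\cdot X)=-\int u_i\,H_i\cdot X,\qquad\int\nabla u_i\cdot\nabla\phi=-\lambda_i^{-1}\int\phi H_i^\perp .$$
In the limit these say that $\xi=Du$ and that $u$ is harmonic. Since $\xi$ does not depend on the $a_i$, the local limits patch together after adding constants.

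The functions $w_i=u_i-u(z^\top)$ converge weakly to zero and have locally bounded Dirichlet integrals. Covering by balls of radius $s$ with bounded overlap and using Lemma \ref{poincare}, we get $\limsup\int|w_i|^2\le Cs^2$ locally. So $w_i\to0$ in $L^2_{loc}$. Since $u$ is harmonic on $T$,
$$|\Delta w_i|\le\lambda_i^{-1}|H_i|+C|Du||H_i|+C|D^2u||P-P_T|,$$
which tends to zero in $L^2_{loc}$. Caccioppoli's inequality now gives $\nabla w_i\to0$ in $L^2_{loc}$.
\end{proof}

\section{$W^{2,m}$-Regularity}\label{sec3}

In this section $m\ge3$.

\begin{thm}[\textbf{Critical Calder\'on--Zygmund Estimate}]\label{CZ}
There are $\eps,C>0$, depending only on $m$ and $k$, such that \eqref{allard} implies
$$\|A\|_{L^m(B_{r/100}(x))}\le C\|H\|_{L^m(B_r(x))}+C\,\mathcal E(x,r).$$
\end{thm}

The hypothesis does not make $N$ a graph with small gradient, so we argue on $N$ itself. The Gauss equation gives $|\mathrm{Ric}|\le C|A|^2$. Hence Bochner's formula yields, for a cutoff function $\zeta$,
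\begin{equation}\label{boch}
\int\zeta^2|\nabla^2v|^2\le C\int\big(\zeta^2|\Delta v|^2+|\nabla\zeta|^2|\nabla v|^2+\zeta^2|A|^2|\nabla v|^2\big).
\end{equation}
Take $v=z^\perp$, with $T$ the optimal plane. Then $\nabla^2v=A^\perp$ and $|A-A^\perp|\le|P-P_T||A|$. We use H\"older's inequality in the form
\begin{equation}\label{hold}
\|\,|A||P-P_T|\,\|_{L^2}\le\|A\|_{L^{5/2}}\|P-P_T\|_{L^{10}}.
\end{equation}
If $N$ is $\eps$-flat in $B_3=B_3(x)$, we obtain
\begin{equation}\label{L2}
\|A\|_{L^2(B_2)}\le C\|H\|_{L^2(B_3)}+C\mathcal E(x,3)+o_\eps(1)\|A\|_{L^{5/2}(B_3)},
\end{equation}
where $o_\eps(1)\to0$ as $\eps\to0$. The exponent $5/2$ is chosen because it lies strictly between $2$ and $m$.

\begin{lemma}[\textbf{Oscillation Estimate}]\label{osc}
For every $\eta>0$ there are $\vartheta\in(0,1/400)$, $\eps>0$ and $C_\eta$ such that, if $x\in N$ and $N$ is $\eps$-flat in $B_r(x)$, then
$$\inf_{a\in\R}\fint_{B_{\vartheta r}(x)}\big||A|-a\big|\le\eta\Big(\fint_{B_r(x)}|A|^{5/2}\Big)^{2/5}+C_\eta\Big(\fint_{B_r(x)}|H|^2\Big)^{1/2}.$$
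\end{lemma}

\begin{proof}
Take $x=0$ and $r=1$. The number $\vartheta$ is fixed at the end, in terms of $\eta,m,k$ only. Suppose the inequality fails for $\eps_i$-flat $N_i$, with $\eps_i\to0$ and $C_\eta=i$. Put $\lambda_i=(\fint_{B_1}|A|^{5/2})^{2/5}>0$. The left side is at most $C(\vartheta)\lambda_i$, so $\|H_i\|_{L^2}=o(\lambda_i)$.

If $\lambda_i\ge c>0$ along a subsequence, then \eqref{L2} gives $\|A\|_{L^2(B_{2/3})}=o(\lambda_i)$, a contradiction. So $\lambda_i\to0$.

Apply Lemma \ref{poincare} to $P$. After rotations, $\|P-P_T\|_{L^2(B_{1/100})}\le C\lambda_i$ for a fixed $T$, and $N_i\to T$. Let $u$ and $v_i$ be given by Lemma \ref{harm}. Then $|D^3u|\le C_0(m,k)$ on $T\cap B_{1/200}$. On $B_{1/200}$ the gradient $\nabla v_i$ is bounded and tends to zero in $L^2$, hence in $L^{10}$. So $\|\,|A||\nabla v_i|\,\|_{L^2}=o(\lambda_i)$, and \eqref{boch} gives $\|\nabla^2v_i\|_{L^2(B_{1/400})}=o(\lambda_i)$. Now
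$$\nabla^2v_i=A^\perp-\lambda_iDu(A^\top)-\lambda_iD^2u(P_T\,\cdot\,,P_T\,\cdot\,)\big|_{TN_i}.$$
Together with \eqref{hold}, this shows that
$$\big\||A|-\lambda_i|D^2u(z^\top)|\big\|_{L^2(B_{1/400})}=o(\lambda_i).$$
Taking $a=\lambda_i|D^2u(0)|$ bounds the left side of the lemma by $(C_0\vartheta+o(1))\lambda_i$. This is a contradiction if $C_0\vartheta<\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CZ}]
\emph{Step 1.} Fix $\eta$, and suppose that $N$ is $\eps$-flat in $B_{20}$, a ball centered on $N$, with $\eps$ small in terms of $\eta$. Let $\mathcal M$ be the uncentered maximal operator over the balls that are centered on $N$ and contained in $B_2$. Put
$$g=|A|,\qquad G=\eta\,\mathcal M(g^{5/2})^{2/5}+C_\eta\mathcal M(|H|^2)^{1/2}.$$
Let $t_0=C_\eta\int_{B_2}g$ bound the averages of $g$ over the balls $B_\vartheta(z)$, $z\in N\cap B_1$, and let $t>t_0$.

For $z\in N\cap B_1$ with $g(z)>2t$, take the first $j\ge1$ for which the average of $g$ over $B_{5^{-j}\vartheta}(z)$ exceeds $t$. Among these balls choose disjoint ones $B^i$ such that the $5B^i$ cover $\{g>2t\}\cap B_1$. The average $g_i$ of $g$ over $5B^i$ is at most $t$. By Lemma \ref{osc},
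$$\mu(\{g>2t\}\cap5B^i)\le\frac1t\int_{5B^i}|g-g_i|\le\frac Ct\int_{B^i}G .$$
Since $B^i\subset\{\mathcal Mg>t\}$, we get
$$\mu(\{g>2t\}\cap B_1)\le\frac Ct\int_{\{\mathcal Mg>t\}}G.$$
Multiply by $t^{m-1}$ and integrate. As $m>5/2$, the maximal theorem and Young's inequality give
$$\int_{B_1}g^m\le Ct_0^m+C\int_{B_2}G\,(\mathcal Mg)^{m-1}\le C\eta\int_{B_2}g^m+C_\eta\int_{B_2}|H|^m+C_\eta\Big(\int_{B_2}g\Big)^m,$$
where $C$ does not depend on $\eta$. We bound the last term by \eqref{L2} and decrease $\eps$. After scaling, whenever $y\in N$ and $N$ is $\eps$-flat in $B_{20s}(y)$,
\begin{equation}\label{almost}
\int_{B_s(y)}|A|^m\le C\eta\int_{B_{3s}(y)}|A|^m+C_\eta\Big(\int_{B_{3s}(y)}|H|^m+\mathcal E(y,3s)^m\Big).
\end{equation}

\emph{Step 2.} Take $x=0$ and $r=1$. By Lemma \ref{flat} we may assume that $N$ is $\eps$-flat in $B_{1/4}$. Let
$$S=\sup\Big\{s^{m^2/2}\int_{B_s(y)}|A|^m:\ y\in N,\ B_{20s}(y)\subset B_{1/4}\Big\},$$
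which is finite because $N$ is smooth. Cover such a ball $B_s(y)$ by a bounded number of balls $B_{s/100}(y')$ with $y'\in N\cap B_s(y)$, and apply \eqref{almost} to each. The balls $B_{3s/100}(y')$ compete in the definition of $S$, and $s^{m^2/2}\mathcal E(y',3s/100)^m\le C\mathcal E(0,1)^m$. Hence
$$S\le C\eta S+C_\eta\Big(\int_{B_1}|H|^m+\mathcal E(0,1)^m\Big).$$
Choosing $\eta$ with $C\eta\le1/2$ proves the theorem.
\end{proof}

\section{The Density at Infinity and Topological Finiteness}\label{sec4}

\subsection{The Density at Infinity}
We begin with a standard dimension reduction.

\begin{lemma}\label{cones}
Let $\CC\neq0$ be an admissible $m$-dimensional cone in $\R^{m+k}$.

{\rm(a)} If $\Theta(\CC)<\Lambda_{m,k}$, then $\CC$ is a multiplicity one plane.

{\rm(b)} If $m\ge2$ and $\Theta(\CC)<\Lambda_{m-1,k}$, then $\CC$ is the multiplicity one cone over a closed connected embedded minimal submanifold of $S^{n-1}$.

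{\rm(c)} For $\theta<\Lambda_{m-1,k}$, the links of the cones with $\Theta(\CC)\le\theta$ form a compact family in the smooth topology, and their areas form a finite set.
\end{lemma}

\begin{proof}
For $m=1$, the cone is a union of rays of even total multiplicity less than $4$. Being stationary, it is a line.

Assume (a) in dimension $m-1$. A tangent cone of $\CC$ at a point $x\ne0$ has the form $\CC'\times\R$, with $\CC'$ admissible and $\Theta(\CC')\le\Theta(\CC)$. So it is a multiplicity one plane, and the link of $\CC$ is smooth by (F2). The link is connected because $\Theta(\CC)<2$. This proves (b). Then (a) in dimension $m$ follows from the definition of $\Lambda_{m,k}$. Finally (c) follows from (b), (F1), (F2) and (F4).
\end{proof}

From now on $M$ satisfies \eqref{van}, and $E$ is a noncompact component of $M\setminus f^{-1}(B_{R_0})$, where $R_0$ is a large regular value of $|f|$. Thus $\partial E$ is compact. A \emph{blow-down} of $E$ is a varifold limit of $E/r_i$ with $r_i\to\infty$.

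\begin{prop}[\textbf{Existence of the Density}]\label{dens}
We have $\Theta_*(E)\ge1$. If $\Theta_*(E)<\Lambda_{m-1,k}$, then $\Theta(E)$ exists and every blow-down of $E$ is an admissible cone of density $\Theta(E)$.
\end{prop}

\begin{proof}
Let $V(r)$ be the area of $E\cap B_r$, and let $\theta(r)=V(r)/\omega_mr^m$. By \eqref{van}, $\int_{B_r}|H|^m|z|^m=o(r^m)$. The divergence theorem for the position vector gives, for almost every large $r$,
$$mV\le rV'+C_E+\int_{B_r}|H||z|\le rV'+o(r)V^{1-1/m}.$$
This means $(V^{1/m}/r)'\ge-o(1)/r$. Since $V$ is nondecreasing, we may integrate:
\begin{equation}\label{slow}
\theta(s)^{1/m}\le\theta(r)^{1/m}+\delta(s)\log(r/s)\quad\text{for large }s\le r,\qquad\delta(s)\to0\ \text{ as }s\to\infty .
\end{equation}

Suppose that $\theta(r_i)$ is bounded and $r_i\to\infty$. By \eqref{slow}, $V(2^{-l}r_i)\le C(2^{-l}r_i)^m(1+l)^m$ as long as $2^{-l}r_i$ is large. H\"older's inequality on dyadic annuli and \eqref{van} then give $\int_{B_{r_i}}|H|=o(r_i^{m-1})$. By (F1), a subsequence of $E/r_i$ converges in $B_1$ to an admissible varifold. As $E$ meets every large sphere, (F3) shows that $0$ is in its support. So its mass is at least $\omega_m$, and $\Theta_*(E)\ge1$.

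Now suppose that $\Theta_*(E)<\theta_0<\min\{\limsup\theta,\Lambda_{m-1,k}\}$. Choose $b_i\to\infty$ with $\theta(b_i)\to\Theta_*(E)$, and put $r_i=\sup\{r\le b_i:\theta(r)\ge\theta_0\}$. Then $r_i\to\infty$, $\theta(r_i)\ge\theta_0$, and $\theta<\theta_0$ on $(r_i,b_i]$. By \eqref{slow}, $b_i/r_i\to\infty$. A limit of $E/r_i$ is therefore admissible in $\R^n$. It has mass at least $\theta_0\omega_m$ in $\overline B_1$, and area ratio at most $\theta_0$ at all radii greater than $1$. By monotonicity, its tangent cones at infinity have density exactly $\theta_0$.

Thus every $\theta_0$ in an interval is the density of an admissible cone, which contradicts Lemma \ref{cones}(c). So $\Theta(E)$ exists. Every blow-down then has constant area ratio, and hence is a cone.
\end{proof}

\subsection{Topological Finiteness}

\begin{prop}\label{product}
Let $\Theta_*(E)<\Lambda_{m-1,k}$, and let $L$ be the link of a blow-down of $E$. Then $E$ is the union of a compact set and an embedded submanifold diffeomorphic to $L\times[0,\infty)$.
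\end{prop}

\begin{proof}
Let $\CC$ be the cone over $L$, and fix a small $\eps$. By Lemma \ref{cones}(c), Proposition \ref{dens} and Lemma \ref{flat}(b), there are $c<1/100$ and $R$ with the following property. For $N=E$ and for $N=\CC$, the submanifold $N$ is $\eps$-flat in $B_{20c|x|}(x)$ for all $x\in N$ with $|x|>R/2$. In particular $E$ is embedded outside a compact set. We deform $N$ to its average at scale $c|x|$.

\emph{Step 1. Averaging.} Let $\varphi\in C_c^\infty(B_1)$ be radial, nonnegative, and positive on $B_{3/4}$. Consider the pairs $(y,\rho)$ with
$$|y|>R,\qquad0<\rho<2c|y|,\qquad\operatorname{dist}(y,N)<\rho/2 .$$
Let $\langle\cdot\rangle$ denote the average over $z\in N$ with weight $\varphi((z-y)/\rho)$. Let $\Pi(y,\rho)$ be the spectral projection of $\langle I-P\rangle$ for the eigenvalues greater than $1/2$, and put
$$F(y,\rho)=\Pi(y,\rho)\langle y-z\rangle,\qquad Z=\{F=0\}.$$
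If $N$ is a plane $x+T$, then $\Pi=I-P_T$ and $F=(I-P_T)(y-x)$. Varifold convergence implies smooth convergence of these averages as functions of $(y,\rho)$. So by Lemma \ref{flat}(a), after rescaling by $\rho$, the maps $\Pi$ and $F$ are locally $C^1$-close to those of a plane.

Hence $F$ is a section of the rank $k$ bundle $\operatorname{im}\Pi$, transverse to the zero section. It follows that $Z$ is a smooth $(m+1)$-manifold, that $\operatorname{dist}(y,N)\le\rho/10$ on $Z$, and that each tangent space of $Z$ is close to one of the form $T\times\R$.

To describe $Z$ near $\rho=0$, write $y=x+\rho v$, with $x\in N$ and $v$ normal to $N$ at $x$. Substitute $z=\exp_x(\rho\xi)$ in the averages. Then $\Pi$ and $\rho^{-1}F$ extend smoothly to $\rho=0$, with values $I-P(x)$ and $v$. By the implicit function theorem, $Z$ is given near $\rho=0$ by $v=v(x,\rho)$, with $v$ smooth and $v(x,0)=0$. So $Z\cup(N\times\{0\})$ is a smooth manifold with boundary over $\{|y|>R\}$.

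\emph{Step 2. The flow.} On this manifold, the vector field $\nabla\rho/|\nabla\rho|^2$ has the form $(w,1)$ with $|w|\le1/10$. So $\rho-c|y|$ increases along it at rate at least $1/2$. The flow line from $x\in N$, $|x|>2R$, therefore crosses
$$\widetilde N=\{y:(y,c|y|)\in Z\}$$
exactly once, and transversally. Conversely, the backward flow line from a point of $\widetilde N$ with $|y|>3R$ reaches $N$. This defines a diffeomorphism $\Phi$ from $N\cap\{|x|>2R\}$ onto an open subset of $\widetilde N$ containing $\widetilde N\cap\{|y|>3R\}$. It satisfies $|\Phi(x)-x|\le c|x|$.

\emph{Step 3. Conclusion.} The construction commutes with dilations. For a blow-down $\CC$ it therefore produces a smooth cone $\widetilde\CC$ whose link is diffeomorphic to that of $\CC$. If $E/r_i\to\CC$, then $\widetilde E/r_i\to\widetilde\CC$ smoothly away from $0$, because the sections $F$ converge smoothly. Hence the proper function $|y|$ has no critical points on $\widetilde E$ outside a compact set, and its large level sets are diffeomorphic to $L$. Pulling back by $\Phi$ gives the proposition.
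\end{proof}

\subsection{Finite Total Curvature}

\begin{prop}\label{total}
If $m\ge3$, $\Theta(E)=1$ and $\int_E|H|^m<\infty$, then $\int_E|A|^m<\infty$.
\end{prop}

\begin{proof}
Let $\mathcal A_j=B_{2^{j+1}}\setminus\overline B_{2^{j-1}}$, and put
$$h_j=\|H\|_{L^m(\mathcal A_j)},\qquad\tau_j=\min_T\Big(2^{-jm}\int_{\mathcal A_j}|P-P_T|^2\Big)^{1/2}.$$
All blow-downs are multiplicity one planes. So $\tau_j\to0$, and \eqref{allard} holds in $B_{|x|/4}(x)$ for large $|x|$. Theorem \ref{CZ} and a covering give, for large $j$,
$$\int_{2^{j-1/2}\le|x|\le2^{j+1/2}}|A|^m\le C(h_j^m+\tau_j^m).$$
It remains to prove $\sum\tau_j^m<\infty$. We claim that for each $\eta>0$ there is $J$ such that, for all $j\ge2J$,
\begin{equation}\label{three}
\tau_j\le\eta\max_{|l|\le J}2^{-|l|/2}\tau_{j+l}+J\max_{|l|\le J}h_{j+l}.
\end{equation}

Otherwise \eqref{three} fails for $J=i$ and some $j_i\ge2i$. Put $\lambda_i=\tau_{j_i}>0$. Rescale by $2^{-j_i}$, and rotate so that the optimal plane in $\mathcal A_0$ is a fixed $T$. The optimal planes of consecutive annuli differ by at most a constant times the sum of their tilts, since these annuli overlap. So for each fixed $l$, the tilt of the rescaled end in $\mathcal A_l$ relative to $T$ is at most $C\eta^{-1}2^{|l|/2}\lambda_i$. Also $\|H\|_{L^m(\mathcal A_l)}\le\lambda_i/i$.

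Lemma \ref{harm}, with $\mathcal U=\R^n\setminus\{0\}$, gives a harmonic map $u$ on $T\setminus\{0\}$ with
$$|Du(y)|\le C\eta^{-1}\max\{|y|,|y|^{-1}\}^{1/2}.$$
The singularity of $Du$ is removable, and $Du$ is constant by Liouville's theorem. The estimate for $\nabla v_i$ now says that the tilt in $\mathcal A_0$ relative to the graph of $\lambda_iDu$ is $o(\lambda_i)$. This contradicts $\lambda_i=\tau_{j_i}$ and proves \eqref{three}.

Raise \eqref{three} to the power $m$ and sum over $2J\le j\le j_1$. Since the $\tau_j$ are bounded,
$$\sum_{j=2J}^{j_1}\tau_j^m\le C\eta^m\sum_{j=2J}^{j_1}\tau_j^m+C(J,E)\Big(1+\sum_jh_j^m\Big),$$
where $C$ is independent of $\eta$ and $J$. Choose $\eta$ small and let $j_1\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E_1,\dots,E_d$ be the noncompact components of $M\setminus f^{-1}(B_{R_0})$. Their union has relatively compact complement. By Proposition \ref{dens},
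$$d\le\sum_i\Theta_*(E_i)\le\Theta_*(M).$$
So $e(M)\le\Theta_*(M)$, and we may take $d=e(M)$. Then
$$\Theta_*(E_i)\le\Theta_*(M)-(e(M)-1)<\Lambda_{m-1,k}.$$
Statement 1) follows from Propositions \ref{dens} and \ref{product}. Statement 2) follows from Lemma \ref{cones}(a).

If $\Theta(M)=e(M)$ and $\int|H|^m<\infty$, then each end has density one. Finite total curvature follows from Proposition \ref{total} for $m\ge3$, and from Zhou's theorem for $m=2$.

Conversely, let $\int|A|^m<\infty$. Then $\int|H|^m<\infty$. Lemma \ref{poincare}, applied to $P$ in the flat balls of Proposition \ref{product}, shows that the tangent plane of each blow-down is locally constant. So the blow-downs are planes and $\Theta(M)=e(M)$.
\end{proof}

\section{Applications to Hypersurfaces}\label{sec5}

The optimality of the constant rests on the following examples.

\begin{thm}[\textbf{Infinite Topology at the Threshold}]\label{ex}
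For every $m\ge4$ and $\eps>0$ there is a connected properly embedded smooth hypersurface $M\subset\R^{m+1}$ with one end such that
$$\int_M|H|^m<\eps,\qquad\Theta_*(M)\le\sigma_{m-1},\qquad\dim H_*(M;\Z_2)=\infty .$$
\end{thm}

Let $p+q=m-2$ with $|p-q|\le1$, and let $\CC=\CC_{p,q}\subset\R^m$. This cone has density $\sigma_{m-1}<2$. From now on the coordinates are
$$(x,y,z)\in\R^{p+1}\times\R^{q+1}\times\R,\qquad w=(x,y),\qquad r=|w| .$$
The group $G=O(p+1)\times O(q+1)$ fixes the \emph{axis} $\{w=0\}$. The only $G$-invariant linear hyperplane is $\{z=0\}$, so a smooth invariant hypersurface meets the axis transversally.

It suffices to construct a smooth, properly embedded, $G$-invariant $M$ that satisfies the first two inequalities and \emph{meets the axis infinitely often}. Indeed, the involution $(w,z)\mapsto(-w,z)$ of $M$ then has an infinite discrete fixed set $F$. Smith's inequality $\dim H_*(F;\Z_2)\le\dim H_*(M;\Z_2)$ \cite[Chapter III]{Br} gives the third property. For small $\eps$, (F3) excludes compact components. Since each end has lower density at least one, $M$ is then connected with one end.

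\subsection{Unstable Cones: $4\le m\le7$}
We construct a periodic minimal hypersurface with isolated singular points and then resolve them. The hypersurface $S_U=\{|x|=U(y,z)\}$ is minimal if and only if $U$ solves the symmetric minimal surface equation
\begin{equation}\label{sme}
\mathcal QU:=\Big(\delta_{ij}-\frac{U_iU_j}{W^2}\Big)U_{ij}=\frac pU,\qquad W=\sqrt{1+|DU|^2}.
\end{equation}
The use of Leray--Schauder theory to produce singular solutions of \eqref{sme} is due to Fouladgar and Simon \cite{FS}. Let $D=B_R^{q+1}\times(\R/2\Z)$. Call a function on $\overline D$ \emph{monotone} if it is radial in $y$, even in $z$, and nondecreasing in $|y|$ and in $z\in[0,1]$.

\begin{lemma}\label{smelemma}
For all $R,b>0$ there is a smooth monotone solution $U$ of \eqref{sme} on $\overline D$, constant on $\partial D$, with $U(0,0)=b$. The hypersurface $S_U$ is stable in the slab $\{0<z<1\}$ and in each half-space $\{x_j>0\}$, $\{y_j>0\}$. For $\rho\le R$, the area of $S_U\cap\{r<\rho,\ 0<z<2\}$ is at most $2|\CC\cap B_\rho|$.
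\end{lemma}

\begin{proof}
\emph{Step 1. An a priori estimate.} Suppose that $\mathcal QU=\phi$ in $D$ and $U=\tau$ on $\partial D$, where $0\le\phi\le K$ and $|D\phi|\le KW$. By comparison,
$$\tau-\tfrac K{2q}(R^2-|y|^2)\le U\le\tau .$$
This bounds the oscillation of $U$ and its gradient on $\partial D$.

The graph of $U$ in $\R^{q+3}$ has mean curvature $\phi v$, where $v=1/W$. On this graph we have $\Delta U=\phi v^2\ge0$ and $\Delta v\le-\nabla(\phi v)\cdot\nabla U$. Also $|\nabla\phi\cdot\nabla U|=|D\phi\cdot DU|/W^2\le K$. Hence
$$\Delta\log v\le K-\phi\,\nabla U\cdot\nabla\log v-|\nabla\log v|^2 .$$
At an interior minimum of $\log v-\sqrt{2K}\,U$, this gives $1-v^2=|\nabla U|^2\le1/2$. So $|DU|\le C(K,R)$. By the standard theory \cite[Chapters 11, 13]{GT}, higher estimates follow, and the Dirichlet problem is uniquely solvable for every given $\phi\ge0$ in $C^{1,\alpha}$.

\emph{Step 2. Existence.} Let $\mathcal K$ be the closed convex set of monotone $V\in C^{1,\alpha}(\overline D)$ with $V(0,0)=b$. Fix $0<\delta<1$. For $t\in[0,1]$ let $U=T_tV$ solve
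$$\mathcal QU=t\big(p/V+\delta(1+\cos\pi z)\big),\qquad U\text{ constant on }\partial D,\qquad U(0,0)=b .$$
The last condition is met by adding a constant to $U$. The right side is nonincreasing in $|y|$ and in $z\in[0,1]$. Differentiate the equation, and apply the maximum principle to $U_z$ on $\{0<z<1\}$ and to $U_{y_1}$ on $\{y_1>0\}$. This shows $U\in\mathcal K$.

The homotopy $T_t$ is compact, $T_0$ is constant, and the fixed points are bounded by Step 1, uniformly in $t$ and $\delta$. By the Leray--Schauder principle on convex sets, $T_1$ has a fixed point $U^\delta$. As $\delta\to0$, a subsequence converges smoothly to a solution $U$ of \eqref{sme}.

\emph{Step 3. Stability.} Let $\mathcal L_\delta$ be the linearization of $\mathcal QU-p/U$ at $U^\delta$. In $\{0<z<1\}$ we have $U_z^\delta\ge0$ and $\mathcal L_\delta U^\delta_z=-\delta\pi\sin\pi z<0$. So $U_z^\delta$ is a positive supersolution, and the principal Dirichlet eigenvalue of $-\mathcal L_\delta$ is positive on every smooth relatively compact subdomain. In the limit it is nonnegative. Since first eigenfunctions on invariant domains are invariant, $S_U$ is stable in the slab.

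The unit normal of $S_U$ is $\nu=W^{-1}(x/|x|,-D_yU,-U_z)$. Thus
\begin{equation}\label{signs}
x_j\nu_{x_j}\ge0,\qquad y_j\nu_{y_j}\le0,\qquad z\nu_z\le0\quad(|z|\le1).
\end{equation}
The Jacobi fields $\nu_{x_j}$ and $\nu_{y_j}$ are not identically zero, because \eqref{sme} has no periodic solution depending only on $z$. So they do not vanish in the corresponding open half-spaces, which gives stability there.

\emph{Step 4. Area.} Let $\tau$ be the boundary value of $U$, and let $\rho_0^2=\tau^2+R^2$. Then $S_U\subset\{r\le\rho_0\}$, and its boundary lies in $\{r=\rho_0\}$. Let $a(\rho)$ be half the area of one period of $S_U\cap\{r<\rho\}$. The vector field $(w,0)$ has tangential divergence $m-|\nabla z|^2\ge m-1$. Hence $(m-1)a\le\rho a'$ for $\rho<\rho_0$, and
$$(m-1)a(\rho_0)\le\rho_0|S^p||S^q|\tau^pR^q\le(m-1)|\CC\cap B_{\rho_0}| .$$
The last inequality holds because the link of $\CC$ has the largest area among products of spheres $S^p\times S^q$ in $S^{m-1}$. As $\rho^{1-m}a(\rho)$ is nondecreasing, the bound follows.
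\end{proof}

\begin{proof}[Proof of Theorem \ref{ex} for $4\le m\le7$]
\emph{Step 1. A singular limit.} Let $S_i$ be given by Lemma \ref{smelemma} with $R=i$ and $b=1/i$. A subsequence converges to a stationary integral varifold $\Sigma$. It is $G$-invariant and $2$-periodic, and its density at infinity is at most $\sigma_{m-1}<2$. The density of $\Sigma$ at $0$ exceeds one. Otherwise the convergence would be smooth near $0$, whereas $|A|\ge i$ on the sphere $\{|x|=1/i,\ y=0,\ z=0\}\subset S_i$.

Every point outside $\{0\}\times\Z$ has a neighborhood in which all the $S_i$ are stable. By the Schoen--Simon compactness theorem \cite{SS}, the singular set of $\Sigma$ is discrete there, since $m\le7$. The convergence is smooth at regular points, with multiplicity one. By invariance, the singular points lie on the axis.

Suppose that $(0,z_0)\in\operatorname{spt}\Sigma$ with $0<z_0\le1$. By monotonicity of the functions $U$, the support contains $\{0\}\times[0,z_0]$. At a regular point of this segment this contradicts transversality. So $\Sigma$ is smooth outside $\{0\}\times2\Z$.

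\emph{Step 2. The tangent cone.} Let $\mathbf K$ be a tangent cone of $\Sigma$ at $0$. It is a limit of dilations of the $S_i$. By \cite{SS} again, it has a smooth connected link $L$ and multiplicity one. It is not flat, and it satisfies \eqref{signs}. We show that $L$ is a Clifford product, by an argument related to Perdomo's \cite{P}.

Let $\xi_1,\dots,\xi_{m+1}$ denote all the coordinates, and let $A$ now be the second fundamental form of $L$ in $S^m$. Each component $\nu_j$ of the normal solves $\Delta_L\nu_j+|A|^2\nu_j=0$. It is not identically zero, since a cylinder with smooth link is flat. By \eqref{signs}, the maximum principle and analyticity, $\nu_j$ does not vanish where $\xi_j\neq0$. Hence $\int_L|\nabla\phi|^2\ge\int_L|A|^2\phi^2$ for every Lipschitz $\phi$ vanishing on $\{\xi_j=0\}$. Take $\phi=\xi_j|A|$ and sum over $j$:
$$\int_L|\nabla|A||^2\ge\int_L|A|^2\big(|A|^2-(m-1)\big)=\int_L|\nabla A|^2\ge\Big(1+\frac2{m-1}\Big)\int_L|\nabla|A||^2 .$$
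The equality is Simons' identity, and the last step is the refined Kato inequality \cite{SSY}. Therefore $\nabla A=0$ and $|A|^2=m-1$. By \cite{CDK}, $\mathbf K$ is a Lawson cone for some orthogonal splitting $\R^{m+1}=E_1\oplus E_2$. By $G$-invariance, each $E_i$ is a sum of some of $\R^{p+1}$, $\R^{q+1}$ and the axis. Say that $E_1$ contains the axis.

\emph{Step 3. Resolution.} There is a smooth properly embedded minimal hypersurface $N'$, invariant under $O(E_1)\times O(E_2)$, which meets $E_1$ in a round sphere and has tangent cone $\mathbf K$ at infinity with multiplicity one \cite{ABPRS,Maz}. In particular $N'$ meets the axis.

For suitable small $\rho$ and $\lambda$, both $\Sigma/\rho$ and $\lambda N'$ are as close as we wish to $\mathbf K$ in $C^2(B_2\setminus B_1)$. Interpolating with a radial cutoff, we replace $\Sigma\cap B_\rho$ by a dilate of a piece of $N'$, with $\int|H|^m$ as small as we wish. Do this at each point $(0,2j)$, with total cost less than $\eps$. The area in $B_s$ changes by $O(s)$, so the density at infinity is unchanged. The resulting hypersurface meets the axis infinitely often.
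\end{proof}

\subsection{Minimizing Cones: $m\ge8$}
Now $\CC$ is area-minimizing \cite{BDG,La}. By \cite{HS} there are smooth, $G$-invariant, area-minimizing hypersurfaces $N_\pm$, one on each side of $\CC$, whose dilates foliate $\R^m\setminus\CC$. Outside a compact set they are graphs over $\CC$ of functions tending to zero.

Let $\alpha$ be the polar angle in the $(|x|,|y|)$-quadrant, measured from $\CC$. For small $\lambda>0$, the leaf $\lambda N_\pm$ is given in $\{r\ge1/4\}$ by $\alpha=a_\pm(r)$, where
$$a_-<0<a_+,\qquad|a_\pm^{(j)}|\le C_j\lambda r^{-1-j}.$$
Let $\Omega_-\subset\{\alpha<0\}\subset\Omega_+$ be the open sets bounded by $\lambda N_-$ and $\lambda N_+$. The unit normal field $X$ of the foliation, oriented as the outer normal of $\Omega_\pm$, is divergence free. We regard it as a field on $\R^{m+1}$ independent of $z$.

We shall join the two cylinders $\lambda N_\pm\times\R$ by a graph of the type found in \cite{BDG}.

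\begin{lemma}\label{bead}
For every $\eps>0$ there is a smooth, $G$-invariant, properly embedded hypersurface that meets the axis, equals $N_-\times\R$ outside a compact set, and has $\int|H|^m<\eps$.
\end{lemma}

\begin{proof}
Below, $o(1)$ refers to $\lambda\to0$. Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. Let $\chi$ be smooth, positive on $(1,4)$ and zero elsewhere. Put
$$a(r,z)=a_-+\psi(z/r)(a_+-a_-),\qquad g=\chi(r)\big(\alpha-a(r,z)\big),$$
$$\Omega_0=\big(\Omega_-\times(-\infty,0]\big)\cup\big(\Omega_+\times(0,\infty)\big).$$

\emph{Step 1. A penalized problem.} Consider the sets $\Omega$ of locally finite perimeter that equal $\Omega_0$ in $\{r>5\}$ and satisfy $\Omega_-\times\R\subset\Omega\subset\Omega_+\times\R$. Among them we minimize
$$\mathcal F(\Omega)=\int_{\partial^*\Omega\cap\{r\le5\}}(1-\nu\cdot X)+\int(1_\Omega-1_{\Omega_0})\,g .$$
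The second integrand is nonnegative except in $\{0<z<10\}$, where its integral is $o(1)$. Also $\mathcal F(\Omega_0)=o(1)$. For every cutoff $\zeta(z)$ the field $\zeta X$ is divergence free, so the first term is locally the perimeter minus a constant. Hence a minimizer exists.

Truncating a set by $\Omega_\pm\times\R$ does not increase $\mathcal F$. So a minimizer also minimizes perimeter plus $\int_\Omega g$ under all compact perturbations in $\{r<5\}$.

Unions of minimizers are minimizers. Let $\Omega$ be the largest one; it is $G$-invariant. For $h>0$, the translate $\Omega^h=\Omega+he_z$ minimizes the translated functional $\mathcal F^h$, whose data satisfy $g^h\ge g$ and $\Omega_0^h\subset\Omega_0$. Submodularity of the perimeter gives
$$\mathcal F(\Omega\cup\Omega^h)+\mathcal F^h(\Omega\cap\Omega^h)\le\mathcal F(\Omega)+\mathcal F^h(\Omega^h).$$
So $\Omega\cup\Omega^h$ is a minimizer, and $\Omega^h\subset\Omega$. Let $S=\partial\Omega$.

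\emph{Step 2. Regularity.} In $\{1/2\le r\le9/2\}$, $S$ lies within $C\lambda$ of $\CC\times\R$. By the regularity theorem for almost minimizing boundaries, $S$ is a graph $\alpha=u(r,z)$ there, with $u=o(1)$ in every $C^j$ norm. It satisfies $|H|=|g|$. From $\mathcal F(\Omega)\le\mathcal F(\Omega_0)$ we get
\begin{equation}\label{pen}
\iint\chi(r)(u-a)^2\,dr\,dz=o(1),\qquad\text{and hence}\qquad\int_{S\cap\{r<4\}}|H|^m=o(1).
\end{equation}

As $z\to\pm\infty$, the vertical translates of $\Omega$ converge monotonically to cylinders. By \eqref{pen}, their boundaries agree with $\lambda N_\pm\times\R$ in $\{1<r<4\}$. So these boundaries are minimal in $\{r<4\}$, with singular sets of codimension at least $7$. Their cross-sections have no compact components. By unique continuation they equal $\lambda N_\pm\times\R$, and the convergence is smooth by (F2). Since $0\in\Omega_+\setminus\overline\Omega_-$, it follows that $S$ meets the axis.

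In $\{r<1\}$, $S$ is an area-minimizing boundary, and $-\nu_z$ is nonnegative and superharmonic on its regular part. The Harnack inequality of Bombieri and Giusti \cite{BG} bounds the average of such a function over a small ball by a constant times its infimum there. So near each point of $S$, either $-\nu_z\ge c>0$ or $\nu_z\equiv0$.

The points of the second kind form an open and closed subset of $S\cap\{r<1\}$, and this subset is a union of vertical lines. Such a line would lie in both of the disjoint cylinders $\lambda N_\pm\times\R$, so there is none. Hence $S$ is locally a Lipschitz graph in $\{r<1\}$, and therefore smooth.

\emph{Step 3. Cutting off.} First, interpolate between $u$ and $a$ in $\{2\le r\le3\}$. Outside $\{0<z<10\}$ the difference $u-a$ solves a homogeneous linear elliptic equation. Interior estimates and \eqref{pen} show that this step adds $o(1)$ to $\int|H|^m$.

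Next, for large $Z$, interpolate to the limit cylinders in $\{Z-2\le|z|\le Z-1,\ r\le3\}$, and continue by these cylinders. With $\lambda$ fixed, the cost tends to zero as $Z\to\infty$. Keep the part in $\{z\le Z,\ r\le3\}$ and reflect it across $\{z=Z\}$.

Finally, extend to $\{r\ge3\}$ by the graph
$$\alpha=a_-+\psi(z/r)\,\psi\big((2Z-z)/r\big)(a_+-a_-).$$
This graph is minimal outside $\{r\le z\le2r\}\cup\{r\le2Z-z\le2r\}$, and $|H|\le C\lambda r^{-2}$ on that set. It therefore contributes at most $C\lambda^m$.

The result equals $\lambda N_-\times\R$ outside a compact set, and it has $\int|H|^m=o(1)$. Dilating by $1/\lambda$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex} for $m\ge8$]
Take the modifications of $N_-\times\R$ given by Lemma \ref{bead} with $\eps2^{-j}$ in place of $\eps$, for $j\ge1$. Translate them along the axis into disjoint balls. Each one changes the area by a finite amount. If they are placed far enough apart, the density at infinity remains $\sigma_{m-1}$. The resulting hypersurface meets the axis infinitely often.
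\end{proof}

\subsection{The Optimal Constants}

\begin{proof}[Proof of Theorem \ref{hyp}]
The density of $\CC_{p,q}$ is $d_pd_q/d_{p+q}$, where $d_j=j^{j/2}|S^j|$. The function $\log d_j$ is strictly convex in $j$, because $(\log\Gamma)''(t+\frac12)<1/t$. So the balanced cone has the least density among Lawson cones of its dimension, and $\sigma_m$ is decreasing for $m\ge2$.

By \cite{Alm,MN} in $S^3$ and by \cite{OAI} in higher dimensions, a closed connected minimal hypersurface of a round sphere that is not totally geodesic has at least the area of the smallest minimal Clifford product. Hence $\Lambda_{m,1}=\sigma_m$, and 1) and 2) follow from Theorem \ref{main}.

For 3), consider first one end. Statement 1) fails at equality for Scherk's surface if $m=2$, for its product with a line if $m=3$, and for the hypersurfaces of Theorem \ref{ex} if $m\ge4$. Statement 2) fails at equality for Scherk's surface if $m=2$. If $m\ge3$, it fails for the smooth minimal hypersurfaces of \cite{ABPRS} asymptotic to the Lawson cone of density $\sigma_m$, whose total curvature is infinite by scale invariance.

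To obtain $e$ ends, add $e-1$ hyperplanes and join them to the example by immersed tubes inside a compact set. This raises both the density and the number of ends by $e-1$. It keeps $\int|H|^m$ finite, and it keeps the homology or the total curvature infinite.
\end{proof}

\end{document}
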